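\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\vv}{\mathrm v}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The number of positive bound states on metric graphs]{The number of positive bound states of nonlinear Schr\"odinger equations on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count all positive solutions of $-u''+\lambda u=u^{2\mu+1}$, $\mu>0$, on a metric graph with finitely many edges, as $\lambda\to+\infty$. The edge lengths are arbitrary, and no bound is imposed on the action or on the Morse index. If the bounded edges have lengths $\ell_1,\dots,\ell_m$, the solution set has $C\ell_1\cdots\ell_m\lambda^{m/2}+O(\lambda^{(m-1)/2})$ connected components. The constant $C$ is explicit, and it is positive for every compact graph without vertices of degree $2$. Up to the same remainder, we classify the solutions. On noncompact graphs, vertices of even degree can lower the order of growth, which we determine in all cases. The proof combines a phase plane reduction with o-minimal finiteness theorems.
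\end{abstract}

\maketitle

\section{Introduction}

This paper studies the set $\PP_\lambda\subset H^1(\G)$ of all positive solutions of
\begin{equation}\label{nls}
\begin{cases}
-u''+\lambda u=u^{2\mu+1}&\text{on each edge of }\G,\\
\sum_{b\succ\vv}u_b'(\vv)=0&\text{at each vertex }\vv,
\end{cases}
\end{equation}
where $\mu>0$ and $\lambda$ is large.

Throughout, $\G=(\V,\E)$ is a connected metric graph with finitely many edges. Loops and multiple edges are allowed. The set $\E_0$ of bounded edges has $m\ge1$ elements, of lengths $\ell_e$, and the other edges, if any, are half-lines. A bounded edge has two \emph{ends} and a half-line has one. We write $b\succ\vv$ if the end $b$ is at $\vv$, and $u'_b(\vv)$ for the outgoing derivative along $b$. The degree of $\vv$ is the number of ends at $\vv$. We call $\G$ an \emph{even bouquet} if it has only one vertex, and this has even degree.

On general graphs, the known results for large $\lambda$ concern solutions with few peaks. For $\mu<2$ and large mass, Adami, Serra and Tilli \cite{AST} found one positive solution for each bounded edge. Cubic solutions localized on one or several edges were built in \cite{BMP,KP}, and solutions peaked at vertices of degree $1$ in \cite{DGMP}. Chen, Dovetta, Pistoia and Serra \cite{CDPS} obtained, for $\mu\ge\frac12$, solutions peaked at prescribed vertices of odd degree. They also pointed out that the whole solution set was understood only on stars of half-lines and on the $\mathcal T$-graph \cite{ACT}. Other special graphs are treated in \cite{KMPX,NP,NRS}, and the number of positive solutions on compact stars is the subject of \cite{DM}. The blow-up analysis of \cite{CDGJT} applies to general graphs, under a bound on the Morse index. To our knowledge, neither the growth rate of the total number of positive solutions nor any upper bound for it was known on a general graph.

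We determine this number asymptotically and describe almost all the solutions. Since $\PP_\lambda$ may contain continua, as it does on a circle, we set
\[
\NN(\lambda):=\text{number of connected components of }\PP_\lambda .
\]
A solution is \emph{nondegenerate} if the linearization of \eqref{nls} at it has no nontrivial solution in $H^1(\G)$. By the inverse function theorem, such a solution is an isolated point of $\PP_\lambda$.

To state the results we need some notation. The function $U=\lambda^{-\frac1{2\mu}}u(\cdot/\sqrt\lambda)$ solves \eqref{nls} with $\lambda=1$ on the graph with lengths $L_e:=\sqrt\lambda\,\ell_e$. On each edge,
\[
(U')^2+V(U)=h_e,\qquad\text{where}\quad V(s):=\frac{s^{2\mu+2}}{\mu+1}-s^2+h_*,\quad h_*:=\frac\mu{\mu+1},
\]
for a constant $h_e\ge0$. In the half-plane $U>0$, the level $0$ is the equilibrium $U=1$, and the level $h_*$ is the orbit of the soliton $\phi(x)=(\mu+1)^{\frac1{2\mu}}\operatorname{sech}^{\frac1\mu}(\mu x)$. Each level $h\in(0,h_*)$ is a periodic orbit. Its period $T(h)$ is analytic on $[0,h_*)$ and increases strictly from $T(0)=2\pi/\sqrt{2\mu}$ to $+\infty$, see \cite{Y,BDL}. We put $\omega:=1/T$ on $[0,h_*)$ and $\omega:=0$ on $[h_*,\infty)$. The \emph{label} of $u$ is the vector $n=(n_e)_{e\in\E_0}$ with
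\[
n_e:=\lfloor L_e\,\omega(h_e)\rfloor ,
\]
which counts the complete oscillations on each bounded edge. Labels belong to
\[
\mathcal I_\lambda:=\{n\in\mathbb Z^m:\ 0\le n_e\le L_e\,\omega(0)\ \text{for all }e\}.
\]
We denote by $\PP_\lambda(n)$ the set of positive solutions with label $n$.

Given $h=(h_e)_{e\in\E_0}$, let $h_b:=h_e$ if $b$ is an end of $e\in\E_0$, and $h_b:=h_*$ if $b$ is the end of a half-line. The value and the derivatives of $U$ at $\vv$ form a point of
\begin{equation}\label{vertex}
\Lambda_\vv(h):=\Big\{(a,(d_b)_{b\succ\vv}):\ a>0,\quad d_b^2+V(a)=h_b\ \ \forall b\succ\vv,\quad\sum_{b\succ\vv}d_b=0\Big\}.
\end{equation}
Let $\kappa_\vv(h)$ be the number of connected components of this set. Unless $\G$ is an even bouquet, the set is finite for almost every $h\in(0,h_*)^m$. Finally, define
\[
\kappa:=\prod_{\vv\in\V}\kappa_\vv,\qquad C_\G:=\int_{(0,h_*)^m}\kappa(h)\prod_{e\in\E_0}|\omega'(h_e)|\,dh,\qquad
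R_\lambda:=\sum_{e\in\E_0}\prod_{e'\ne e}L_{e'}.
\]
The constant $C_\G$ does not depend on the lengths, and $R_\lambda$ is of order $\lambda^{(m-1)/2}$.

\begin{theorem}\label{count}
Let $\mu>0$. There is a constant $K$, depending only on $\mu$ and on the combinatorial structure of $\G$, such that for all edge lengths and all $\lambda\ge\max_e\ell_e^{-2}$
\begin{equation}\label{weyl}
\Big|\,\NN(\lambda)-C_\G\,\lambda^{m/2}\prod_{e\in\E_0}\ell_e\,\Big|\le KR_\lambda .
\end{equation}
If $\G$ is not an even bouquet, \eqref{weyl} also holds with the number of nondegenerate positive solutions in place of $\NN(\lambda)$.
\end{theorem}

The count follows from a classification. For $n\in\mathcal I_\lambda$, define $h^n\in[0,h_*]^m$ by $L_e\,\omega(h^n_e)=n_e$.

\begin{theorem}\label{class}
In the setting of Theorem \ref{count}, the following hold.
\begin{itemize}
\item[(i)] For every $n\in\mathcal I_\lambda$, the set $\PP_\lambda(n)$ has at most $K$ connected components.
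\item[(ii)] For all $n\in\mathcal I_\lambda$, with at most $KR_\lambda$ exceptions, $\PP_\lambda(n)$ has exactly $\kappa(h^n)$ components, each of them compact and open in $\PP_\lambda$. If $\G$ is not an even bouquet, each of them is a single nondegenerate solution.
\end{itemize}
\end{theorem}

Thus, for most labels, one may choose a point of $\Lambda_\vv(h^n)$ independently at each vertex. Each choice produces one solution, and there are no others. A vertex of degree $1$ has $\kappa_\vv=2$. A vertex of degree $3$ has $\kappa_\vv=4$ or $0$, according to whether or not the three numbers $\sqrt{h_b}$ are the sides of a triangle (Remark \ref{three}). For instance, $\NN(\lambda)=\frac2\pi\ell\sqrt{2\mu\lambda}+O(1)$ on an interval, which is the classical count, and $\NN(\lambda)=\frac4\pi\ell\sqrt{2\mu\lambda}+O(1)$ on the $\mathcal T$-graph.

Whether $C_\G$ is positive depends on the vertices of even degree. At such a vertex $\vv$, consider two \emph{moves}.
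\begin{itemize}
\item[(M1)] If exactly one end at $\vv$ belongs to a bounded edge $e$, delete $\vv$ and its half-lines, and turn $e$ into a half-line.
\item[(M2)] If exactly two ends at $\vv$ belong to bounded edges, and these edges are distinct, delete $\vv$ and its half-lines, and join the two edges into one.
\end{itemize}
Each move lowers $m$ by one. Apply moves as long as possible, and call $\G_*$ the resulting graph and $m_*\ge0$ the number of its bounded edges. On a compact graph this just erases vertices of degree $2$.

\begin{theorem}\label{order}
Let $\mu>0$. Then $C_\G>0$ if and only if no move applies to $\G$. In all cases, for any given lengths there are $c_1,c_2>0$ such that
\[
c_1\lambda^{m_*/2}\le\NN(\lambda)\le c_2\lambda^{m_*/2}\qquad\text{for all large }\lambda .
\]
\end{theorem}

For example, attach $k\ge1$ half-lines to one endpoint of an interval. Then $\NN(\lambda)$ grows like $\sqrt\lambda$ if $k$ is even, and stays bounded if $k$ is odd.

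The classification also gives the distribution of the Morse index $\operatorname{ind}(u)$, that is, the index of the form $w\mapsto\int_\G(w')^2+\lambda w^2-(2\mu+1)u^{2\mu}w^2$ on $H^1(\G)$.

\begin{corollary}\label{morse}
In the setting of Theorem \ref{count}, every $u\in\PP_\lambda(n)$ satisfies $|\operatorname{ind}(u)-2\sum_en_e|\le K$. The solutions with index at most $j$ lie in at most $K(1+j)^m$ components of $\PP_\lambda$, uniformly in $\lambda$ and in the lengths. If $\G$ is not an even bouquet, then for fixed lengths and $s>0$ the number of nondegenerate positive solutions with index at most $s\sqrt\lambda$ is
\[
\lambda^{m/2}\prod_e\ell_e\int_{\{2\sum_e\ell_e\omega(h_e)\le s\}}\kappa(h)\prod_e|\omega'(h_e)|\,dh+O(\lambda^{(m-1)/2}).
\]
\end{corollary}

Finally, a single vertex of odd degree ensures that, generically, $\NN(\lambda)$ is the exact number of solutions.

\begin{proposition}\label{finite}
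Suppose that $\G$ has a vertex of odd degree. For almost every choice of the lengths, $\PP_\lambda$ is finite for all $\lambda\ge\max_e\ell_e^{-2}$ outside a locally finite set.
\end{proposition}

Our results have two limitations. The labels with boundedly many oscillations, which include those of the solutions in \cite{CDPS}, are among the exceptions in Theorem \ref{class}(ii). For them we prove a uniform bound, but we do not list the solutions. Moreover, when $m_*<m$, Theorem \ref{order} gives the order of growth but no constant.

Reducing \eqref{nls} to finitely many equations by means of the period function is a known technique, see \cite{GW,KNP}. Solutions with prescribed nodal counts on stars were studied in \cite{BGK}, and highly oscillating positive solutions on the line with a potential were counted in \cite{FMT}. The main obstacle here is the upper bound, because solutions may be degenerate and may pass exponentially close to the saddle $U=U'=0$. We treat the label as a \emph{real} parameter and show that the sets $\PP_\lambda(n)$ then belong to one definable family in an o-minimal structure. For irrational $\mu$ we need the structure of Kaiser, Rolin and Speissegger \cite{KRS}, who used it in a similar way to bound numbers of limit cycles. The lattice point estimate is a form of Davenport's principle \cite{D}, whose o-minimal version is due to Barroero and Widmer \cite{BW}.

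\smallskip
Section \ref{sec:prel} contains the preliminaries. Section \ref{sec:red} carries out the reduction, and Section \ref{sec:vert} studies \eqref{vertex}. Theorems \ref{count} and \ref{class} are proved in Section \ref{sec:main}, Theorem \ref{order} in Section \ref{sec:order}, and the remaining statements in Section \ref{sec:cor}.

\medskip
\emph{Notation.} From now on we identify $u$ with $U$ and assume $L_e\ge1$ for all $e$. The constant $K$ may change from line to line. Unless otherwise stated, it depends only on $\mu$ and on the combinatorial structure of $\G$. We write $|A|$ for Lebesgue measure and $Q_n:=n+[0,1]^m$.

\section{Preliminaries}\label{sec:prel}

Along an edge, the functions $\zeta:=U^{2\mu}$ and $q:=U'/U$ solve the polynomial system
\begin{equation}\label{sys}
\zeta'=2\mu\,\zeta q,\qquad q'=1-q^2-\zeta .
\end{equation}

\begin{lemma}\label{apriori}
There is $K_0\ge\mu+2$, independent of the lengths $L_e\ge1$, such that for every positive solution the pair $(\zeta,q)$ stays in $\mathcal D:=[0,K_0]\times[-K_0,K_0]$.
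\end{lemma}

\begin{proof}
On a half-line $U$ is a translate of $\phi$, so $|q|<1$ and $\zeta\le\mu+1$. On any edge $q'\le1-q^2$. If the outgoing value of $q$ at an end were less than $-\coth1$, comparison with a function $-\coth(c-t)$, $0<c<1$, would make $q$ blow up within distance $1$. Hence all outgoing values exceed $-2$. They add up to zero at each vertex, so they are at most $q_*:=2\max_\vv\deg\vv$. Since $q'<0$ where $q>1$, we get $q\le q_*$ along each bounded edge, and reversing the orientation gives $|q|\le q_*$. On a unit interval $J$ inside an edge, \eqref{sys} now gives $\int_J\zeta\le1+2q_*$ and $\max_J\zeta\le e^{2\mu q_*}\min_J\zeta$. This bounds $\zeta$.
\end{proof}

We next recall what we need from o-minimality. The structure $\R_{\mathcal Q}$ is o-minimal by \cite[Theorem A]{KRS}, and it remains so after adding the exponential, by \cite{S}. \emph{Definable} will mean definable in $(\R_{\mathcal Q},\exp)$. Semialgebraic sets, $\exp$, $\log$, real powers and restrictions of analytic functions to compact boxes are definable. So is everything obtained from definable objects by a first-order formula, such as closures, least elements and derivatives. A definable family is the family of fibres of a definable subset of $\R^a\times\R^b$. The following facts can be found in \cite{vdD,vdDM}.
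\begin{itemize}
\item[(O1)] The members of a definable family of sets have a uniformly bounded number of connected components. In a definable family of functions of one variable, the domains split into a uniformly bounded number of points and intervals of monotonicity.
\item[(O2)] Given finitely many definable subsets of $\R^m$ and definable functions on them, $\R^m$ splits into finitely many connected definable cells, compatible with the sets, on which the functions are $C^1$. Each cell is open or null.
\item[(O3)] A definable subset of $\R^m$ is null if and only if its dimension is less than $m$, and then its closure is null. If all fibres of a definable surjection $A\to B$ have dimension $d$, then $\dim A=\dim B+d$.
\end{itemize}
We also use one criterion for definability in $\R_{\mathcal Q}$. Regard $y=e^{-w}$ as a point of the Riemann surface of the logarithm, and let $W:=\{y:\operatorname{Re}w>1+\sqrt{|\operatorname{Im}w|}\}$. This is a standard quadratic domain in the sense of \cite{KRS}.
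\begin{itemize}
\item[(O4)] Let $g(x,y)$ be holomorphic for $|x|<1$, $y\in W$, and real for real arguments. Let $A\subset[0,\infty)$ meet every bounded interval in a finite set, and let $c_\alpha$, $\alpha\in A$, be bounded holomorphic functions on $\{|x|<1\}$. Suppose that, for every $R$,
\begin{equation}\label{exp}
g(x,y)-\sum_{\alpha\le R}c_\alpha(x)y^\alpha=o(|y|^R)\quad\text{as }|y|\to0\text{ in }W,\text{ uniformly in }x.
\end{equation}
Then $g$ is definable on $[0,\eps]\times(0,\eps]$ for some $\eps>0$.
\end{itemize}
Indeed, such a $g$ belongs to the class $\mathcal Q$ of \cite[Section 5]{KRS}, with $x$ as a holomorphic variable, and this class generates $\R_{\mathcal Q}$. Besides the expansion, the definition of the class imposes two conditions, (TD) and (TE). The first holds because each function $y^{-\gamma}(g-\sum_{\alpha<\gamma}c_\alpha y^\alpha)$, $\gamma\ge0$, again has an expansion of the form \eqref{exp}. The second holds because these functions are holomorphic near every positive real point of $W$. For rational $\mu$ we do not use (O4), and the structure $\R_{\mathrm{an},\exp}$ suffices.

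\begin{lemma}\label{cubes}
For every definable family of subsets of $\R^m$ there is $K$ with the following property. If a member $A$ of the family lies in a box $\prod_e[0,r_e]$, then $A$ meets at most
\[
|A|+K\sum_e\prod_{e'\ne e}(1+r_{e'})
\]
of the cubes $Q_n$, $n\in\mathbb Z^m$.
\end{lemma}

\begin{proof}
At most $|A|$ cubes are contained in $A$. Call a closed face of a cube \emph{mixed} if it meets both $A$ and its complement. Every other cube meeting $A$ has a minimal mixed face $F$, and $\dim F\ge1$. Let $\Pi$ be the affine span of $F$.

If $\dim F=1$, then $F$ contains a boundary point of $A\cap\Pi$ in $\Pi$. If $\dim F\ge2$, no facet of $F$ is mixed and $\partial F$ is connected, so $\partial F$ lies either in $A$ or in its complement. Then a component of $\Pi\cap A$ or of $\Pi\setminus A$ lies in the relative interior of $F$. In both cases, by (O1), at most $K$ minimal mixed faces span a given $\Pi$. At most $2^m\sum_e\prod_{e'\ne e}(1+r_{e'})$ of the spaces $\Pi$ meet the box, and a face belongs to at most $2^m$ cubes.
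\end{proof}

\section{The finite-dimensional reduction}\label{sec:red}

Let $H(a,d):=d^2+V(a)$ for $a>0$. For two points $P,P'$ of the half-plane $\{a>0\}$, let $\tau(P,P')$ be the first time $t\ge0$ at which the solution of $-U''+U=U^{2\mu+1}$ with initial data $P$ reaches $P'$, with $(\zeta,q)$ staying in $\mathcal D$. If this never happens, $\tau(P,P')$ is undefined. All periodic orbits lie in $\mathcal D$, since $q^2<1$ and $\zeta<\mu+1$ when $H<h_*$.

For $h\in[0,\infty)^m$ set $\Lambda(h):=\prod_\vv\Lambda_\vv(h)$, and let $\Lambda:=\bigcup_h\Lambda(h)$. A point $z=((a_\vv),(d_b))\in\Lambda$ determines $h$. Orient each bounded edge $e$, from an end $b^-\succ\vv^-$ to an end $b^+\succ\vv^+$, and put
\[
P_e^-:=(a_{\vv^-},d_{b^-}),\qquad P_e^+:=(a_{\vv^+},-d_{b^+}),\qquad\tau_e(z):=\tau(P_e^-,P_e^+).
\]
For $n\in\R^m$ and $L\in[1,\infty)^m$, let $Z(n,L)$ be the set of $z\in\Lambda$ such that every $e\in\E_0$ satisfies one of the conditions
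\begin{equation}\label{edge}
\begin{aligned}
&h_e=0&&\text{and}\quad n_e\le L_e\,\omega(0)<n_e+1,\\
&0<h_e<h_*&&\text{and}\quad L_e=n_eT(h_e)+\tau_e(z),\\
&h_e\ge h_*&&\text{and}\quad n_e=0,\ \ L_e=\tau_e(z).
\end{aligned}
\end{equation}

\begin{proposition}\label{red}
The sets $Z(n,L)$, with $(n,L)\in\R^m\times[1,\infty)^m$, form a definable family. The map sending a solution to its vertex data is a homeomorphism of $\PP_\lambda$ onto its image in $\Lambda$, and it maps $\PP_\lambda(n)$ onto $Z(n,L)$ for every $n\in\mathcal I_\lambda$.
\end{proposition}

The proof needs two lemmas. The first concerns the time spent near a saddle.

\begin{lemma}\label{dulac}
Let $F(x,y)=\sum f_{kj}x^ky^j$ be a real power series converging for $|x|,|y|<2$. For some $\eps\in(0,1)$, the function
\[
I(x,y):=\int_y^1F\big(x(y/s)^\mu,s\big)\frac{ds}s
\]
is definable on $[0,\eps]\times(0,1]$.
\end{lemma}

\begin{proof}
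Integrating term by term,
\begin{equation}\label{series}
I(x,y)=\sum_{k,j\ge0}f_{kj}\,x^k\,\frac{y^{k\mu}-y^j}{j-k\mu},
\end{equation}
where the quotient means $-y^j\log y$ if $j=k\mu$. If $\mu$ is rational, the nonzero denominators are bounded away from $0$. Then $I=G_1(x,y)+G_2(xy^\mu)+G_3(x,y)\log y$, with each $G_i$ analytic near the closed unit disc or bidisc, and we are done.

If $\mu$ is irrational, only the term $k=j=0$ is logarithmic. Let $g$ be the sum of the others. For $y=e^{-w}$ with $\operatorname{Re}w>0$,
\[
\Big|\frac{y^{k\mu}-y^j}{j-k\mu}\Big|=\Big|w\int_0^1e^{-(sk\mu+(1-s)j)w}\,ds\Big|\le|w|\,|y|^{\min\{k\mu,j\}}.
\]
Since $\sum|f_{kj}|<\infty$, the function $g$ is holomorphic for $|x|<1$, $\operatorname{Re}w>0$. Fix $R$. The terms with $\min\{k\mu,j\}>R$ add up to $O(|w||y|^R)$. In each remaining term one of the two indices lies in a fixed finite set, so the denominators are bounded away from $0$ by a constant depending on $R$. We may therefore split each of these terms into its two monomials. The monomials with exponent larger than $R$ add up to $O(|y|^R)$. The others give $\sum_{\alpha\le R}c_\alpha(x)y^\alpha$, where $\alpha$ runs over the nonnegative integer multiples of $1$ and of $\mu$, and the $c_\alpha$ are bounded, holomorphic and independent of $R$.

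In $W$ we have $|w|\le2\log^2|y|$. Using the estimate with $R+1$ in place of $R$, we obtain \eqref{exp}. By (O4), $I$ is definable on $[0,\eps]\times(0,\eps]$. On $[0,\eps]\times[\eps,1]$ it is the restriction of an analytic function.
\end{proof}

\begin{lemma}\label{time}
The functions $\tau$ and $T$ are definable.
\end{lemma}

\begin{proof}
The change of variables $(U,U')\mapsto(\zeta,q)$ is definable, so we work with \eqref{sys}. Its equilibria in $\mathcal D$ are the centre $(1,0)$ and the saddles $(0,\pm1)$. Set $\eta:=q^2-1+\zeta/(\mu+1)$. Then
\begin{equation}\label{first}
\eta'=-2q\eta,\qquad H-h_*=\zeta^{1/\mu}\eta .
\end{equation}

\emph{Step 1: elementary arcs.} Let $x:=4\zeta$, $y:=4|\eta|$ and
\[
F_\pm(x,y):=\tfrac12\Big(1\pm\frac y4-\frac x{4(\mu+1)}\Big)^{-1/2},
\]
so that $1/(2|q|)=F_\pm(x,y)$ where $\pm\eta\ge0$. Take $\eps$ as in Lemma \ref{dulac} for both $F_\pm$. The sets $B_\pm:=\{0\le x\le\eps,\ y\le1,\ \pm q>0\}$ are neighbourhoods of the saddles in $\mathcal D$. Choose $t_0>0$ so that the flow of \eqref{sys} is analytic near $[0,t_0]\times\mathcal D$. An arc of trajectory in $\mathcal D\cap\{\zeta>0\}$ is \emph{elementary} if it lasts at most $t_0$, or if it lies in one of $B_\pm$.

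We claim that the set of triples (initial point, final point, duration) of elementary arcs is definable. For arcs lasting at most $t_0$ this follows from analyticity. By \eqref{first}, a level set of $H$ meets each of $B_\pm$ in at most one arc, on which $\zeta$ is monotone. If $\eta\ne0$, then $xy^\mu$ is constant on the arc and $|dt|=F|dy|/y$, with $F=F_+$ or $F_-$. The time between two of its points is thus $|I(x_1,y_1)-I(x_2,y_2)|$, which is definable by Lemma \ref{dulac}. If $\eta=0$, then $|dt|=F(x,0)|dx|/(\mu x)$, whose primitive is a multiple of $\log x$ plus an analytic function. This proves the claim.

\emph{Step 2: a bounded number of elementary arcs suffices.} Let $\Gamma$ be a nonconstant arc in $\mathcal D\cap\{\zeta>0\}$ which, if it lies on a periodic orbit, lasts at most one period. If $H\le h_*/2$ on $\Gamma$, its duration is at most $T(h_*/2)$. Otherwise $\Gamma$ avoids a fixed neighbourhood of the centre, so its speed outside $B_\pm$ is bounded below. It lies on the curve
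\[
q^2=1-\frac\zeta{\mu+1}+(H-h_*)\zeta^{-1/\mu}.
\]
The right-hand side has at most one critical point. Hence the curve consists of at most four arcs on which both coordinates are monotone, and its length in $\mathcal D$ is bounded. So $\Gamma$ spends a bounded time outside $B_\pm$, and it visits each of $B_\pm$ at most twice. In all cases $\Gamma$ is a concatenation of at most $K$ elementary arcs.

The set of triples $(P,P',t)$ realized by such concatenations is definable. Now $\tau(P,P')$ is the least $t$ for which $(P,P',t)$ is in this set. If $0<H(P)<h_*$, then $T(H(P))$ is the least $t>0$ for which $(P,P,t)$ is in it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
Definability follows from Lemma \ref{time} and \eqref{edge}. The vertex data of a solution with label $n$ belong to $\Lambda$, and they satisfy \eqref{edge} by Lemma \ref{apriori}. Conversely, let $z\in Z(n,L)$ with $n\in\mathcal I_\lambda$. By \eqref{edge}, the solution with initial data $P_e^-$ is positive on $[0,L_e]$ and ends at $P_e^+$. The data at the end of a half-line lie on the level $h_*$, so they generate a translate of $\phi$. Together these pieces form a solution with label $n$. The translation parameters and the solutions of the Cauchy problems depend continuously on $z$. In the other direction, convergence of solutions in $H^1$ implies local convergence in $C^1$, by the equation.
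\end{proof}

\section{The problem at the vertices}\label{sec:vert}

Let $\Lambda^\circ$ be the union of the sets $\Lambda(h)$ with $h\in(0,h_*)^m$. On $\Lambda^\circ$ we define the phases
\[
\theta_e(z):=\tau_e(z)\,\omega(h_e)\in[0,1).
\]
If $\G$ is an even bouquet, let $\Lambda^f$ be the set of $z\in\Lambda^\circ$ with $P^+_e=P^-_e$ for all $e$. Otherwise let $\Lambda^f:=\emptyset$. We say that $z\in\Lambda^\circ$ is \emph{regular} if the linearization of \eqref{vertex} at fixed $h$,
\begin{equation}\label{lin}
2d_b\dot d_b+V'(a_\vv)\dot a_\vv=0\quad\forall b\succ\vv,\qquad\sum_{b\succ\vv}\dot d_b=0\qquad(\vv\in\V),
\end{equation}
has only the trivial solution.

\begin{proposition}\label{sheets}
There is a closed definable null set $Y\subset[0,h_*]^m$, containing the boundary of this cube, such that each of the finitely many components $\Omega$ of $[0,h_*]^m\setminus Y$ has the following properties.
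\begin{itemize}
\item[(a)] $\omega'(h_e)\ne0$ for all $h\in\Omega$ and $e\in\E_0$.
\item[(b)] For $h\in\Omega$, the set $\Lambda(h)\setminus\Lambda^f$ consists of finitely many distinct regular points $z^j(h)$, whose number does not depend on $h$. The maps $z^j$ and $\theta^j:=\theta\circ z^j$ are definable and $C^1$ on $\Omega$.
\item[(c)] If $\G$ is an even bouquet with $k$ half-lines and $h\in\Omega$, then $\Lambda(h)\cap\Lambda^f$ is a union of $2^{m-1}\binom k{k/2}$ disjoint closed curves, contained in the interior of $\Lambda^f$ relative to $\Lambda$.
\end{itemize}
In particular, $\kappa$ is constant on each $\Omega$.
\end{proposition}

\begin{proof}
We first show that, for almost every $h$, all points of $\Lambda(h)\setminus\Lambda^f$ are regular. Fix a vertex $\vv$, and let $m_\vv\ge1$ be the number of bounded edges incident to it. The data at $\vv$ are described by a number $a$ with $V(a)<h_*$, one number $r_e$ for each of these edges, and a choice of signs. Namely, $d_b=r_e$ on an edge which is not a loop, the two derivatives on a loop are $r_e$ and $\pm r_e$, and $d_b=\pm\sqrt{h_*-V(a)}$ on a half-line. For fixed signs, the Kirchhoff condition reads
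\begin{equation}\label{kir}
\sum_ec_er_e+c\sqrt{h_*-V(a)}=0 .
\end{equation}
Here $c_e=1$ if $e$ is not a loop, $c_e\in\{0,2\}$ if it is, and the integer $c$ has the parity of the number of half-lines at $\vv$.

If all $c_e$ vanish, then $\vv$ is the only vertex and \eqref{kir} forces $c=0$. So $\G$ is an even bouquet and the point lies in $\Lambda^f$. Otherwise \eqref{kir} defines an analytic manifold $\Sigma$ of dimension $m_\vv$. Consider the map $\Sigma\to\R^{m_\vv}$ with components $h_e=r_e^2+V(a)$. We discard its critical values, and the images of the hypersurfaces $\Sigma\cap\{r_e=0\}$ for all loops $e$ with $c_e=0$. Doing this for all vertices and all signs, we discard a null set of $h$, by Sard's theorem.

Let $z\in\Lambda(h)\setminus\Lambda^f$, with $h$ not discarded. No loop has $r_e=0$ at $z$, since we could then choose its sign so that $c_e=0$. The derivatives on half-lines are nonzero as well. It follows that, at each vertex, a solution of \eqref{lin} is tangent to the corresponding $\Sigma$ and lies in the kernel of the differential of the above map. Hence it vanishes, and $z$ is regular.

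The set of $h$ for which $\Lambda(h)\setminus\Lambda^f$ has a nonregular point is thus definable and null. For the other $h$, the set $\Lambda(h)\setminus\Lambda^f$ is discrete, so by (O1) it has at most $K$ points. Ordering them lexicographically, we obtain definable maps $z^j$. Apply (O2) to these maps and to the $\theta^j$, with cells compatible with the null sets $\{\omega'(h_e)=0\}$ and $\{h_e=h_{e'}\}$, $e\ne e'$. Let $Y$ be the complement in $[0,h_*]^m$ of the open cells contained in this cube. Then (a) and (b) hold.

To prove (c), let $h_1$ be the smallest entry of $h$. On $\Lambda(h)\cap\Lambda^f$ the pair $(a,r_1)$ runs over the closed orbit of level $h_1$. The other $r_e$ do not vanish and have arbitrary signs, while half of the half-lines carry each sign. This gives the stated number of curves. At nearby points of $\Lambda$ the contributions of the other loops and of the half-lines to the Kirchhoff condition still cancel. Therefore so do those of the first loop, and these points lie in $\Lambda^f$.
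\end{proof}

\begin{remark}\label{three}
Let $h\in(0,h_*)^m$. At a vertex of degree $1$, \eqref{vertex} reads $d=0$, $V(a)=h_b$, so $\kappa_\vv=2$. At a vertex of degree $3$ with levels $h_1\ge h_2\ge h_3$, the number $s=V(a)\in[0,h_3]$ must be a zero of $\sqrt{h_2-s}+\sqrt{h_3-s}-\sqrt{h_1-s}$. This function is strictly decreasing and is nonpositive at $s=h_3$. It has a zero if $\sqrt{h_1}<\sqrt{h_2}+\sqrt{h_3}$, and none if the opposite strict inequality holds. In the first case there are two values of $a$ and two choices of sign, so $\kappa_\vv=4$.
\end{remark}

\section{Proof of Theorems \ref{count} and \ref{class}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{class}]
Part (i) follows from Proposition \ref{red} and (O1). For part (ii) we use the variables
\[
\xi_e:=L_e\,\omega(h_e).
\]
The map $h\mapsto\xi$ is a homeomorphism of $[0,h_*]^m$ onto $\mathcal B:=\prod_e[0,L_e\omega(0)]$, and a diffeomorphism on each $\Omega$. We regard $z^j$, $\theta^j$ and $\kappa$ as functions of $\xi$.

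\emph{Step 1: the exceptional labels.} Let $A_L\subset\mathcal B$ consist of the image of $Y$ and of the points at which
\[
\big|\partial\theta^j_e/\partial\xi_{e'}\big|>\tfrac1{2m}\qquad\text{for some }j,e,e'.
\]
The sets $A_L$ form a definable family. On a line parallel to the $\xi_{e'}$-axis, $\theta^j_e$ has at most $K$ intervals of monotonicity, by (O1), and it takes values in $[0,1)$. So the integral of $|\partial\theta^j_e/\partial\xi_{e'}|$ along the line is at most $K$. By the Chebyshev inequality and Fubini's theorem, $|A_L|\le KR_\lambda$.

We call $n\in\mathcal I_\lambda$ \emph{good} if $Q_n\cap A_L=\emptyset$. By Lemma \ref{cubes}, at most $KR_\lambda$ labels are not good.

\emph{Step 2: the solutions with a good label.} Let $n$ be good. Since $\partial\mathcal B\subset A_L$, the cube $Q_n$ lies in the interior of $\mathcal B$, and so in the image of a single $\Omega$. A solution with label $n$ has $\xi\in Q_n$, and \eqref{edge} becomes $\xi=n+\theta(z)$. For $z=z^j(\xi)$ this is the equation
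\begin{equation}\label{fix}
\xi=n+\theta^j(\xi),\qquad\xi\in Q_n .
\end{equation}
The right-hand side maps $Q_n$ into itself and has Lipschitz constant at most $\frac12$ in the maximum norm. Hence each $j$ gives exactly one solution, and different $j$ give different solutions.

On $\Lambda^f$ we have $\theta=0$, so the solutions there are exactly the points of $\Lambda(h^n)\cap\Lambda^f$. By Proposition \ref{sheets}(c), a solution close to one of them also lies in $\Lambda^f$. Then its $\xi$ is an integer vector close to $n$, so $\xi=n$. Thus each of the closed curves is open in $\PP_\lambda$.

Altogether, $\PP_\lambda(n)$ has $\kappa(h^n)$ components. It remains to show that the solutions given by \eqref{fix} are nondegenerate, and hence isolated.

\emph{Step 3: nondegeneracy.} Let $w\in H^1(\G)$ solve the problem linearized at one of these solutions, and let $\dot z$ be the vertex data of $w$. The quantity $2U'w'+V'(U)w$ is a constant $\dot h_e$ on each bounded edge, and it vanishes on half-lines. Differentiating the equations \eqref{vertex} satisfied by $z^j(h)$, we see that $\dot z-Dz^j(h)\dot h$ solves \eqref{lin}. By regularity,
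\[
\dot z=Dz^j(h)\dot h .
\]
Let $\Phi_t$ be the flow in the plane $(U,U')$, and let $X$ be its vector field. Along $z^j$ we have, identically on $\Omega$,
\[
P^+_e=\Phi_{t_e}(P^-_e),\qquad t_e:=(n_e+\theta^j_e)\,T(h_e)=L_e\,\frac{n_e+\theta^j_e}{\xi_e},
\]
and $t_e=L_e$ at the solution. Differentiating in the direction $\dot h$ gives
\[
\dot P^+_e=D\Phi_{L_e}\dot P^-_e+\dot t_e\,X(P^+_e).
\]
Since $w$ solves the linearized equation on $e$, we also have $\dot P_e^+=D\Phi_{L_e}\dot P^-_e$. As $X(P_e^+)\ne0$, it follows that $\dot t_e=0$ for all $e$. By \eqref{fix}, this means $\dot\xi=D\theta^j(\xi)\dot\xi$. But $\|D\theta^j\|\le\frac12$, so $\dot\xi=0$. Hence $\dot h=0$, $\dot z=0$, and $w\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $S:=\sum_{n\text{ good}}\kappa(h^n)$. By Theorem \ref{class},
\[
S\le\NN(\lambda)\le S+KR_\lambda .
\]
If $\G$ is not an even bouquet, the number of nondegenerate solutions lies between $S$ and $\NN(\lambda)$. The function $\kappa$ is bounded, and it is constant on $Q_n$ when $n$ is good. The cubes $Q_n$, $n\in\mathcal I_\lambda$, cover $\mathcal B$. Therefore
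\[
S=\int_{\mathcal B}\kappa\,d\xi+O(R_\lambda)=C_\G\prod_eL_e+O(R_\lambda).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{order}}\label{sec:order}

We begin with the graphs to which no move applies.

\begin{lemma}\label{pos}
If no move applies to $\G$, then $C_\G>0$.
\end{lemma}

\begin{proof}
For even bouquets this follows from Proposition \ref{sheets}(c). In the other cases, each vertex of even degree carries at least three ends of bounded edges. We must find an open set of $h$ on which no $\Lambda_\vv(h)$ is empty.

Number the bounded edges as $i=1,\dots,m$, with the loops first. Let $B:=1+\max_\vv\deg\vv$ and $y_i:=1-\eps B^i$, with $\eps>0$ small. Put $y=0$ on half-lines, and let each end inherit the value of its edge. Fix a vertex $\vv$ of degree $N$. Let $b_0\succ\vv$ be an end with the largest $y$, and set $w_b:=y_{b_0}-y_b\ge0$. For signs $\sigma_b=\pm1$ to be chosen, consider
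\[
g(r):=r+\sum_{b\ne b_0}\sigma_b\sqrt{r^2+w_b}=r+|r|\sum_{b\neq b_0}\sigma_b+\frac1{2|r|}\sum_{b\ne b_0}\sigma_bw_b+O(|r|^{-3}),
\]
where the expansion holds as $|r|\to\infty$. We claim that, for suitable signs, $g(-r)<0<g(r)$ for large $r$.

If $N$ is odd, any signs with $\sum\sigma_b=0$ will do. If $N$ is even, we take $N/2-1$ plus signs and $N/2$ minus signs, and we need $\sum\sigma_bw_b>0$. There are two cases.
\begin{itemize}
\item Suppose that $\vv$ has no half-lines. The edge at $\vv$ with the largest index $i$ is not a loop. Its end has $w_b\ge\eps(B-1)B^{i-1}$, while all other ends have $w_b\le\eps B^{i-1}$. Since $N\ge4$, we can give this end a plus sign, and that suffices.
\item Suppose that $\vv$ has $k\ge1$ half-lines. Then $w_b=1+O(\eps)$ on these, and $w_b=O(\eps)$ on the other ends. Give a plus sign to $\min\{k,N/2-1\}$ half-lines. Then $\sum\sigma_bw_b=\min\{k,N-k-2\}+O(\eps)$, which is positive because $N-k\ge3$.
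\end{itemize}
This proves the claim.

Hence, for all $(y_i)$ in a small open set, the function $g$ of each vertex has a zero $r$ in a fixed bounded interval. For small $\delta>0$, put $h_i:=h_*-\delta y_i$. Choose $a>0$ with $V(a)=h_*-\delta(y_{b_0}+r^2)$, and set $d_{b_0}:=\sqrt\delta\,r$ and $d_b:=\sigma_b\sqrt{\delta(r^2+w_b)}$ for $b\ne b_0$. This is a point of $\Lambda_\vv(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
It suffices to prove the two bounds. Indeed, if a move applies then $m_*<m$, and the upper bound together with \eqref{weyl} gives $C_\G=0$. The converse is Lemma \ref{pos}. In this proof constants may depend on the lengths, and $\mathcal E$ denotes any quantity bounded in modulus by $Ke^{-c\sqrt\lambda}$ for some $K,c>0$.

\emph{Step 1: two estimates.} By Lemma \ref{apriori}, the levels $h_e$ are bounded. If $h_e>h_*$, then
\[
L_e\le2\int_{\{s>0:\,V(s)<h_e\}}\frac{ds}{\sqrt{h_e-V(s)}}\le K+K\log^+\frac1{h_e-h_*}.
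\]
Hence $h_e\le h_*+\mathcal E$ on every edge. We also claim that
\begin{equation}\label{mod}
h-h'=\mathcal E\quad\Longrightarrow\quad\omega(h)-\omega(h')=O(\lambda^{-1/2}).
\end{equation}
For $h<h_*$, the minimum $s_-$ of $U$ on the orbit satisfies $h_*s_-^2\le h_*-h$, and $h-V(s)\le s^2$. So $T(h)\ge\int_{s_-}^1ds/s\ge\frac12\log\frac{h_*}{h_*-h}$. Moreover, $\omega$ is bounded and $\omega'$ is monotone near $h_*$, by (O1), so $|\omega'(h)|\le K/(h_*-h)$ on $[0,h_*)$. Now let $\delta:=|h-h'|^{1/2}$. If both levels exceed $h_*-2\delta$, the first estimate gives \eqref{mod}. If not, both are below $h_*-\delta$, and the second one does.

\emph{Step 2: the upper bound.} After any number of moves, each edge of the current graph is a chain of edges of $\G$. We show by induction that, for every positive solution on $\G$, the levels along a chain differ by $\mathcal E$, and equal $h_*+\mathcal E$ if the chain is a half-line.

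Let $\vv$ be the next vertex to be deleted, and let $r:=\sqrt{(h_*-V(a_\vv))^+}$. By Step 1, every end at $\vv$ has $|d_b|\le r+\mathcal E$. By induction, the ends of the current half-lines have $|d_b|=r+\mathcal E$. In (M1) there is an odd number of these, so their sum has modulus at least $r+\mathcal E$. The remaining end then has $|d_b|=r+\mathcal E$, and its level is $h_*+\mathcal E$. In (M2) their sum is either $\mathcal E$ or of modulus at least $2r+\mathcal E$. In both cases the two remaining ends have the same $|d_b|$, and hence the same level, up to $\mathcal E$. This completes the induction.

By \eqref{mod}, $n_e=O(1)$ on all edges that were absorbed into half-lines, and $n_{e'}=n_e\ell_{e'}/\ell_e+O(1)$ if $e$ and $e'$ belong to the same bounded edge of $\G_*$. So only $O(\lambda^{m_*/2})$ labels occur, and Theorem \ref{class}(i) gives the upper bound.

\emph{Step 3: the lower bound.} As a metric space, $\G$ is recovered from $\G_*$ by repeatedly gluing an even number of half-lines at a point. Each gluing point lies on $\G_*$ or on a half-line glued earlier.

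A solution $U$ whose levels are all at most $h_*$ extends across a gluing at a point $p$. On the new half-lines we put translates of $\phi$ with initial value $U(p)$, half of them with each sign of the initial derivative. If $V(U(p))<h_*$, these derivatives are nonzero. For every nearby solution on the larger graph they then keep their signs and cancel, so that solution is itself an extension. Thus extension with fixed signs maps compact open sets of solutions to compact open sets, provided $V(U(p))<h_*$ on them.

If $m_*=0$, then $\G_*$ is a star. Extending the solution made of half-solitons gives $\NN(\lambda)\ge1$. If $m_*\ge1$, apply Lemma \ref{pos} and Theorem \ref{class}(ii) to $\G_*$. For some $c>0$ we get at least $c\lambda^{m_*/2}$ compact open components on which $h_e\le h_*-c$ for all bounded edges. It remains to check that $V(U(p))<h_*$ at every gluing point when $\lambda$ is large.

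This is clear on the bounded edges of $\G_*$. On a half-line, $U=\phi(\cdot+\beta)$, and the condition at distance $\sqrt\lambda\,l$ from the origin is $\beta+\sqrt\lambda\,l\ne0$. Half-lines issuing from a point of a bounded edge of $\G_*$ have $0<|\beta|\le K$. Half-lines glued at distance $\sqrt\lambda\,l$ along a half-line with parameter $\beta$ have parameters $\pm(\beta+\sqrt\lambda\,l)$. So every number to be checked has the form $\beta_0+\sqrt\lambda\,l'$, with $0<|\beta_0|\le K$ and $l'$ in a fixed finite set. For large $\lambda$ it is nonzero.
\end{proof}

\section{Proof of Corollary \ref{morse} and Proposition \ref{finite}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{morse}]
Imposing Dirichlet conditions at all vertices decouples the edges and changes the index by at most the number of vertices. On an edge where $U$ is not constant, $U'$ solves the linearized equation. It has $2n_e+O(1)$ zeros on a bounded edge, and at most one on a half-line. Where $U\equiv1$, the solution $\sin(\sqrt{2\mu}\,x)$ of the linearized equation has $2n_e+O(1)$ zeros. Sturm's oscillation theorem gives the first statement, and the second then follows from Theorem \ref{class}(i).

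For the last statement we repeat the proof of Theorem \ref{count}, summing only over the cubes in the half-space $\{2\sum_e\xi_e\le s\sqrt\lambda\}$. Only $O(\lambda^{(m-1)/2})$ cubes of $\mathcal B$ lie within a bounded distance of its boundary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
For $J\subset\E_0$, let $\Lambda_J$ be the set of $z\in\Lambda$ for which $h_e=0$ exactly when $e\in J$. We claim that
\begin{equation}\label{dim}
\dim\Lambda_J\le m-\#J .
\end{equation}
Suppose that $\Lambda_\vv(h)$ is infinite. Then, for some signs, $\sum_{b\succ\vv}\sigma_b\sqrt{h_b-s}=0$ on an interval of values of $s$. The functions $\sqrt{c-s}$ with distinct $c$ are linearly independent, so each value occurs an even number of times among the $h_b$. In particular $\vv$ has even degree. Moreover no $h_b$ vanishes, since that would force $a=1$.

Fix a spanning tree of the bounded edges, rooted at a vertex of odd degree. For $\vv$ other than the root, let $e(\vv)$ be the tree edge leading from $\vv$ towards the root. Fix $F\subset\V$, and consider the part of $\Lambda_J$ over those $h$ for which $\Lambda_\vv(h)$ is infinite exactly when $\vv\in F$. If this part is nonempty, the root is not in $F$, and the edges $e(\vv)$, $\vv\in F$, are distinct and not in $J$.

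For $\vv\in F$, the level $h_{e(\vv)}$ equals the level of another edge at $\vv$. If that edge is $e(\vv')$, then $\vv'$ is a child of $\vv$. Moving away from the root, we find that $h_{e(\vv)}$ equals either $h_*$ or the level of a bounded edge outside $e(F)$. So these $h$ lie in finitely many affine spaces of dimension at most $m-\#J-\#F$. The fibres $\Lambda(h)$ have dimension at most $\#F$, and (O3) gives \eqref{dim}.

Now fix $n$. If $z\in Z(n,L)\cap\Lambda_J$, then \eqref{edge} determines $L_e$ from $z$ for all $e\notin J$. By \eqref{dim}, the set $\{(z,L):z\in Z(n,L)\}$ has dimension at most $m$. By (O3), the set of $L$ for which $Z(n,L)$ is infinite is definable and null. For almost every $\ell$, the ray $\{\sqrt\lambda\,\ell\}$ meets it in a null, hence finite, set. Only finitely many labels occur when $\lambda$ is bounded, and the conclusion follows.
\end{proof}

\end{document}
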